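\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Resolutions with pinched Ricci curvature]{Resolutions of Einstein orbifolds with\\ uniformly pinched Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

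\begin{abstract}
We show that every compact Einstein $4$-orbifold with singularities of type T is a Gromov--Hausdorff limit of smooth metrics whose Ricci curvature converges uniformly to the Einstein constant. For $S^4/\ZZ_2$, which is not a limit of smooth Einstein metrics, this answers a question of Ozuch. We prove the same in higher dimensions for isolated singularities with a K\"ahler crepant resolution. We also determine the ALE gravitational instantons that can occur as the only bubble at a point of such a degeneration. If the Einstein constant is not zero, they are exactly those whose three K\"ahler classes are linearly dependent.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Riemannian metric $g$ is said to be {\em Einstein} if $\Ric_g=\Lambda g$ for a constant $\Lambda$. A sequence of metrics $g_i$ will be called {\em almost Einstein} if
$$
\|\Ric_{g_i}-\Lambda g_i\|_{L^\infty(g_i)}\longrightarrow 0 .
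$$
On closed manifolds with diameter bounded above and injectivity radius bounded below, such a sequence subconverges to a smooth Einstein metric \cite{An90}. If the bound on the injectivity radius is weakened to a lower bound on the volume, singularities can form. In dimension four the limit is then an Einstein orbifold with isolated singularities, and Ricci-flat asymptotically locally Euclidean (ALE) spaces bubble off at the singular points \cite{An89,AC,BKN,CN}. Thus the compactness theory is the same for Einstein and for almost Einstein metrics.

The converse problem, to decide which orbifolds are limits, has been studied mainly for Einstein metrics. Biquard \cite{Bi} found an obstruction to gluing in an Eguchi--Hanson space: the self-dual block of the curvature operator has to be degenerate at the singular point. Ozuch extended it to trees of K\"ahler bubbles in \cite{Oz1}. In \cite{Oz2} he proved that a spherical or hyperbolic $4$-orbifold with a singularity $\RR^4/\ZZ_2$ is not a Gromov--Hausdorff limit of smooth Einstein metrics. Obstructions in higher dimensions were obtained by Morteza and Viaclovsky \cite{MV} and by Yao \cite{Yao}.

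Weaker conditions on the Ricci tensor are more flexible. Anderson \cite{An90b} used gravitational instantons to construct degenerating metrics of positive Ricci curvature. The Eguchi--Hanson gluing on the flat orbifold $T^4/\ZZ_2$ gives almost Ricci-flat metrics whatever the orientations of the bubbles \cite{BK}. For the spherical orbifold $S^4/\ZZ_2$, Ozuch \cite{Oz1} constructed desingularizations with $\Ric\geq 3$ and $\Ric\to 3$ in $L^p$, for any $p<\infty$. He asked in \cite[\S 7.3]{Oz1} whether $S^4/\ZZ_2$ can be desingularized by Eguchi--Hanson metrics in such a way that the Ricci curvature converges to $3$ in $L^\infty$.

In this paper we give an affirmative answer, which is not special to $S^4/\ZZ_2$. Let $(X,g)$ be any compact Einstein $4$-orbifold whose singularities are of type T, a class that contains all the ADE singularities, in either orientation. We construct metrics $g_t$ on a smooth resolution of $X$ which converge to $(X,g)$ as the size $t$ of the bubbles tends to zero, and which satisfy
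$$
\|\Ric_{g_t}-\Lambda g_t\|_{L^\infty}\leq \frac{C}{|\log t|}
$$
(Theorem \ref{th:resolution} and Corollary \ref{cor:einstein}). No condition on the curvature of $g$ is needed. The same holds in higher dimensions for isolated singularities with a K\"ahler crepant resolution. Together with \cite{Oz2}, this shows that a noncollapsed almost Einstein $4$-manifold need not be Gromov--Hausdorff close to any Einstein manifold with the same constant (Corollary \ref{cor:football}).

The construction has two steps. We first find a first order deformation of the ALE metric, of quadratic growth, which changes its Einstein constant (Propositions \ref{prop:instanton} and \ref{prop:crepant}). Deformations of this kind are a standard part of Einstein gluing \cite{Bi,MV}, but there the quadratic term is dictated by the orbifold, and this is the origin of the obstruction. Here we let the ALE space choose the quadratic term, and two Poisson equations then suffice. In the second step we change the orbifold metric near each singular point so that it acquires this quadratic term (Proposition \ref{prop:local-model}). The Weyl tensor changes by a definite amount, while the Ricci tensor changes very little. For this we use the logarithmic cut-off that underlies Gromov's local flexibility lemma \cite{Gr}, proved by B\"ar and Hanke \cite{BH}, who also applied it to prescribe curvature near a point.

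Next, we show that one obstruction does survive for almost Einstein metrics. It concerns the bubble and not the orbifold. A hyperk\"ahler ALE $4$-manifold has three K\"ahler classes, and our deformation is constructed when they are linearly dependent. We prove that for $\Lambda\neq0$ this condition is also necessary for the instanton to be the only bubble at a point of an almost Einstein sequence (Theorem \ref{th:bubbles}). As in Biquard's work \cite{Bi}, the obstruction comes from the curvature of the bundle of self-dual $2$-forms. The difficulty is that, under a mere bound on the Ricci tensor, this curvature need not stay bounded at the singular point.

\section{Orbifolds and ALE spaces}\label{sec:ale}

In this section we fix the notation and recall the Ricci-flat spaces that will be glued in (see \cite{Besse,Joyce} for details). The dimension is always $n\geq4$. We write $e$ for the Euclidean metric and $\Delta=\tr\nabla^2$. Symmetric $2$-tensors are measured in the operator norm.

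\begin{definition}
A {\em Riemannian orbifold with isolated singularities} $(X,g)$ is a Riemannian manifold outside a discrete set of singular points. Each singular point $p$ has a neighbourhood of the form $B/\Gamma_p$, where $B\subset\RR^n$ is a ball centred at $0$ and $\Gamma_p\subset \mathrm{O}(n)$ is a finite group acting freely on $S^{n-1}$. The metric lifts to a smooth $\Gamma_p$-invariant metric on $B$.
\end{definition}

We always use geodesic normal coordinates $x$ on $B$, so that $g-e$ and its first derivatives vanish at $0$.

\begin{definition}
A complete connected Riemannian manifold $(N,b)$ is {\em ALE with group} $\Gamma$ if, outside a compact set, it is identified with $\{y\in\RR^n : |y|>R_0\}/\Gamma$ in such a way that $b-e=O(r^{-n})$, where $r=|y|$.
\end{definition}

On an ALE manifold, the notation $T=O(r^\mu)$ includes the estimates $|\partial^kT|\leq C_kr^{\mu-k}$ for all $k$. We take $R_0\geq 2$ and extend $r$ to a smooth function on $N$, with $1\leq r\leq R_0$ on the compact part.

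\subsection*{Gravitational instantons}
Kronheimer \cite{Kr} classified the simply connected non-flat hyperk\"ahler ALE $4$-manifolds. They are diffeomorphic to the minimal resolutions of $\CC^2/\Gamma$, for $\Gamma\subset\SU(2)$. The classes of the three K\"ahler forms $\omega_1,\omega_2,\omega_3$ can be prescribed arbitrarily, provided that they do not all vanish on the same homology class of square $-2$. We orient these manifolds so that the $\omega_a$ are self-dual. Then they trivialize the bundle $\Lambda^+$, and $W^+=0$.

\begin{definition}
A {\em gravitational instanton} is an ALE $4$-manifold $N$ which is the quotient of one of Kronheimer's spaces $\widetilde N$ by a finite group of isometries acting freely. Its {\em rank} $\rk N$ is the dimension of the span of $[\omega_1],[\omega_2],[\omega_3]$ in $H^2(\widetilde N,\RR)$.
\end{definition}

The Eguchi--Hanson space has group $\ZZ_2$ and rank one. For a Gibbons--Hawking metric \cite{GH}, the periods of $(\omega_1,\omega_2,\omega_3)$ are proportional to the differences of its centres in $\RR^3$. So the rank is the dimension of the affine span of the centres. A generic Kronheimer space with $b_2\geq3$ has rank three.

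A non-trivial group $\Gamma\subset \mathrm{O}(4)$ is {\em of type} T if it is conjugate in $\mathrm{O}(4)$ either to a finite subgroup of $\SU(2)$, or to the cyclic group generated by
$$
\diag(\xi,\xi^{d\ell a-1}),\qquad \xi=e^{2\pi i/(d\ell^2)},\quad d\geq1,\quad \ell\geq2,\quad \gcd(a,\ell)=1 .
$$
Every group of type T is the group of a gravitational instanton of rank at most two. For $\Gamma\subset \SU(2)$, take $[\omega_1]$ generic and $[\omega_2]=[\omega_3]=0$. In the cyclic case, take the Gibbons--Hawking metric whose centres are the vertices of $d$ disjoint concentric regular $\ell$-gons in one plane, and divide by a free action of $\ZZ_\ell$ \cite{Su,Wr}.

\subsection*{Crepant resolutions}
Let $\Gamma\subset\SU(m)$ act freely on $S^{2m-1}$, and let $N\to\CC^m/\Gamma$ be a crepant resolution. By a theorem of Joyce \cite[Theorem 8.2.3]{Joyce}, each K\"ahler class of ALE K\"ahler metrics on $N$ contains a Ricci-flat K\"ahler metric, which is ALE in the coordinates of $\CC^m$. An example is Calabi's metric, for which $\Gamma=\ZZ_m$.

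\begin{definition}\label{def:admissible}
An isolated singularity $\RR^n/\Gamma$ is {\em admissible} in either of the following cases:
\begin{itemize}
\item $n=4$ and $\Gamma$ is of type T;
\item $n=2m\geq6$, $\Gamma$ is conjugate to a subgroup of $\SU(m)$, and $\CC^m/\Gamma$ has a crepant resolution carrying an ALE K\"ahler metric.
\end{itemize}
\end{definition}

The only linear analysis that the construction requires is the following.

\begin{lemma}\label{lem:poisson}
Let $f$ be a smooth function on an ALE manifold.
\begin{enumerate}
\item If $f=O(r^{\mu-2})$ with $2-n<\mu<0$, then $\Delta v=f$ has a solution $v=O(r^\mu)$.
\item If $f=O(r^{-3/2})$, then $\Delta v=f$ has a solution $v=O(r^{1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is \cite[Theorem 8.3.5]{Joyce}. For the second, let $\theta$ be a radial cut-off function supported in the end and equal to $1$ near infinity. Lift $\theta f$ to $\RR^n$, and set
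$$
v_0(y)=\int_{\RR^n}\big(G(y-z)-G(z)\big)\,(\theta f)(z)\,dz,
$$
where $G$ is the fundamental solution of $\Delta_e$. For $|z|\geq2|y|$ the kernel is bounded by $C|y||z|^{1-n}$. Splitting the integral at $|z|=2|y|$ gives $|v_0|\leq Cr^{1/2}$ at infinity. The function $v_0$ is $\Gamma$-invariant and $\Delta_ev_0=\theta f$, so interior estimates give the bounds on its derivatives. Hence $f-\Delta_b(\theta v_0)=O(r^{-3})$, and we conclude by the first statement with $\mu=-1$.
\end{proof}

\section{A first order deformation of the ALE metric}\label{sec:corrector}

In this section $(N,b)$ is a Ricci-flat ALE manifold, and $\Ric'_b$ denotes the linearization of the Ricci tensor at $b$.

\begin{definition}
A {\em corrector} on $(N,b)$ is a smooth symmetric $2$-tensor $h$ such that
\begin{equation}\label{eqn:corrector}
\Ric'_b(h)=b,\qquad h=H+O(1),
\end{equation}
where the coefficients of $H$ are homogeneous quadratic polynomials in $y$.
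\end{definition}

The tensor $H$ is $\Gamma$-invariant, and $\Ric'_e(H)$ has constant coefficients. Letting $r\to\infty$ in \eqref{eqn:corrector}, we get
\begin{equation}\label{eqn:H}
\Ric'_e(H)=e .
\end{equation}

Our correctors are built from two functions. Since $\Delta(r^2/2)-n=O(r^{-n})$, Lemma \ref{lem:poisson}(1) gives a function $u$ with
\begin{equation}\label{eqn:u}
\Delta u=n,\qquad u=\tfrac12r^2+O(r^{-3/2}).
\end{equation}
(This function also plays a central role in \cite{BiH,Oz1}.) Since $\Delta r^4=4(n+2)r^2+O(r^{2-n})$, Lemma \ref{lem:poisson}(2) gives a function $\psi$ with
\begin{equation}\label{eqn:psi}
\Delta\psi=u,\qquad \psi=\frac{r^4}{8(n+2)}+O(r^{1/2}).
\end{equation}

Suppose now that $b$ is K\"ahler, with complex structure $J$ and K\"ahler form $\omega=b(J\cdot,\cdot)$. For a function $v$, let
$$
\nabla^2_Jv=\tfrac12\big(\nabla^2v+\nabla^2v(J\cdot,J\cdot)\big)
$$
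be the $J$-invariant part of its Hessian. It has trace $\Delta v$, and the associated $2$-form is $(\nabla_J^2v)(J\cdot,\cdot)=i\partial\bar\partial v$.

\begin{lemma}\label{lem:variation}
Each of the tensors $\nabla^2_J\psi$ and $ub$ is a homogeneous quadratic tensor plus $O(1)$. They satisfy
$$
\Ric'_b(\nabla_J^2\psi)=-\tfrac12\nabla_J^2u,\qquad
\Ric'_b(ub)=-\tfrac{n-2}{2}\,\nabla^2u-\tfrac n2\, b .
$$
\end{lemma}

\begin{proof}
As $J$ is parallel, $\partial J=O(r^{-n-1})$ on the end. So $J=J_0+O(r^{-n})$ with $J_0$ constant, and the asymptotics follow from \eqref{eqn:u} and \eqref{eqn:psi}.

On any compact set, $b+s\nabla^2_J\psi$ is a K\"ahler metric for small $s$. Its volume form is $1+\frac s2\Delta\psi+O(s^2)$ times that of $b$. Hence its Ricci form is $-\frac s2\, i\partial\bar\partial u+O(s^2)$, which is the first identity. The second is the usual formula for a conformal variation, combined with $\Delta u=n$.
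\end{proof}

\begin{proposition}\label{prop:instanton}
Every gravitational instanton of rank at most two has a corrector.
\end{proposition}

\begin{proof}
Assume first that $N$ is simply connected. Some non-zero linear combination of the $\omega_a$ is exact. After normalization, it is the K\"ahler form $\omega$ of a parallel complex structure $J$. The form
$$
\sigma=\omega-i\partial\bar\partial u
$$
is exact, say $\sigma=d\alpha$. It is of type $(1,1)$, and it is trace-free because $\Delta u=4$. So it is anti-self-dual. Moreover $\sigma=O(r^{-7/2})$ by \eqref{eqn:u}. Integrating radially from infinity, we find $\beta=O(r^{-5/2})$ on the end with $d\beta=\sigma$. Since $\alpha-\beta$ is closed there, the integral of $(\alpha-\beta)\wedge d\beta$ over $\{r=R\}$ vanishes. Therefore
$$
-\int_{r\leq R}|\sigma|^2=\int_{r\leq R}\sigma\wedge\sigma=\int_{r=R}\alpha\wedge\sigma=\int_{r=R}\beta\wedge\sigma=O(R^{-3}).
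$$
Thus $\sigma=0$, that is, $\nabla_J^2u=b$. By Lemma \ref{lem:variation}, $h=-2\nabla_J^2\psi$ is a corrector.

In general, lift the ALE chart of $N$ to the end of $\widetilde N$, and construct a corrector on $\widetilde N$ in this chart. The deck transformations are isometries and they are linear in the chart. So the average of the corrector over the deck group is again a corrector, and it descends to $N$.
\end{proof}

In a crepant resolution the K\"ahler form is not exact, because there are compact complex curves. What replaces exactness is that the dilations of $\CC^m$ lift to the resolution.

\begin{proposition}\label{prop:crepant}
Each of Joyce's Ricci-flat K\"ahler metrics on a crepant resolution $N$ of $\CC^m/\Gamma$ has a corrector.
\end{proposition}

\begin{proof}
Let $\Omega=dz_1\wedge\dots\wedge dz_m$ and $\mathcal E=\sum z_j\,\partial/\partial z_j$. The holomorphic form $\iota_{\mathcal E}\Omega$ is $\Gamma$-invariant. Every such form extends holomorphically to any resolution of $\CC^m/\Gamma$ (see \cite{Fr}, or \cite{GKKP}). As the resolution is crepant, $\Omega$ extends without zeros. Hence $\mathcal E$ extends to $N$. So there is a real holomorphic vector field $Z$ on $N$ which equals $r\partial_r$ on the end.

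On a Ricci-flat K\"ahler manifold, holomorphic vector fields satisfy $\nabla^*\nabla Z=0$. We also have $\nabla^*\nabla(\nabla u)=0$, because $\Ric=0$ and $\Delta u$ is constant. Thus $|\nabla u-Z|^2$ is subharmonic. It tends to zero at infinity by \eqref{eqn:u}, and so it vanishes. Therefore $\nabla u$ is holomorphic, which means that $\nabla^2u=\nabla^2_Ju$. Lemma \ref{lem:variation} now gives
$$
\Ric'_b\big(ub-(n-2)\nabla_J^2\psi\big)=-\tfrac n2\,b,
$$
and $h=-\frac2n\big(ub-(n-2)\nabla_J^2\psi\big)$ is a corrector.
\end{proof}

\section{Local model around a singular point}\label{sec:local-model}

Let $g$ be a $\Gamma$-invariant metric on a ball $B\subset\RR^n$, written in normal coordinates, and let $\Lambda\in\RR$. Let $H$ be the quadratic part of a corrector on an ALE manifold with group $\Gamma$. In this section we modify $g$ so that near the origin it coincides with the model metric
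$$
g'=e+\Lambda H .
$$
Recall that, in coordinates, the Ricci tensor of a metric $\gamma$ has the form
\begin{equation}\label{eqn:ricci}
\Ric_\gamma=A(\gamma)\,\partial^2\gamma+Q(\gamma)(\partial\gamma,\partial\gamma),
\end{equation}
with $A$ and $Q$ smooth functions of the matrix $\gamma$. In particular, \eqref{eqn:H} gives
\begin{equation}\label{eqn:model}
|\Ric_{g'}-\Lambda g'|\leq C|x| .
\end{equation}
From now on, $C$ denotes constants that do not depend on the parameter $t$.

\begin{proposition}\label{prop:local-model}
Suppose that $|\Ric_g-\Lambda g|_g\leq\varepsilon$ on $B$. For all small $t>0$ there is a $\Gamma$-invariant metric $\widehat g_t$ on $B$, equal to $g'$ for $|x|\leq t^{1/3}$ and to $g$ for $|x|\geq t^{1/6}$, such that
$$
|\Ric_{\widehat g_t}-\Lambda\widehat g_t|_{\widehat g_t}\leq\varepsilon+\frac{C}{|\log t|}.
$$
Moreover $|\partial^k(\widehat g_t-e)|\leq C|x|^{2-k}$ for $k=0,1,2$, on a fixed neighbourhood of the origin.
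\end{proposition}

\begin{proof}
Fix a smooth function $\phi\colon\RR\to[0,1]$ which is $0$ on $(-\infty,\frac16]$ and $1$ on $[\frac13,\infty)$. Put
$$
\chi_t=\phi\Big(\frac{\log|x|}{\log t}\Big),\qquad \widehat g_t=(1-\chi_t)\,g+\chi_t\,g' .
$$
We only have to consider the ball $|x|\leq t^{1/6}$. There
$$
|\partial^k\chi_t|\leq\frac{C}{|x|^k\,|\log t|}\quad(k=1,2),\qquad |\partial^k(g'-g)|\leq C|x|^{2-k}\quad(k=0,1,2).
$$
This gives the bounds on $\widehat g_t-e$, and also
$$
\big|\partial^2\widehat g_t-(1-\chi_t)\,\partial^2g-\chi_t\,\partial^2g'\big|\leq \frac{C}{|\log t|}.
$$
Each of the three metrics $\gamma=g,g',\widehat g_t$ satisfies $|\gamma-e|\leq C|x|^2$, $|\partial\gamma|\leq C|x|$ and $|\partial^2\gamma|\leq C$. So by \eqref{eqn:ricci} its Ricci tensor differs from $A(e)\,\partial^2\gamma$ by at most $C|x|^2$. Using \eqref{eqn:model}, we obtain
$$
\big|(\Ric_{\widehat g_t}-\Lambda\widehat g_t)-(1-\chi_t)(\Ric_g-\Lambda g)\big|\leq\frac{C}{|\log t|}+C|x| .
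$$
The norms defined by $g$ and $\widehat g_t$ differ by a factor at most $1+C|x|^2$. Since $|x|\leq t^{1/6}$, the result follows.
\end{proof}

\section{Resolving the singularities}\label{sec:resolution}

Let $(X,g)$ be a compact connected Riemannian orbifold with isolated singularities. Suppose that for each singular point $p$ we have chosen normal coordinates, and a Ricci-flat ALE manifold $(N_p,b_p)$ whose group is the group $\Gamma_p\subset\mathrm O(n)$ given by these coordinates. Let $M$ be the closed manifold obtained by replacing a small ball around each $p$ with a large compact piece of $N_p$, through the identification $x=ty$. Its diffeomorphism type does not depend on $t$.

\begin{theorem}\label{th:resolution}
Assume that every $N_p$ has a corrector, and let $\Lambda\in\RR$. For all small $t>0$ there is a smooth metric $g_t$ on $M$ with
\begin{equation}\label{eqn:main}
\|\Ric_{g_t}-\Lambda g_t\|_{L^\infty(g_t)}\leq\|\Ric_g-\Lambda g\|_{L^\infty(g)}+\frac{C}{|\log t|}.
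\end{equation}
It equals $g$ outside the balls of radius $t^{1/6}$ around the singular points. As $t\to0$, $(M,g_t)$ converges to $(X,g)$ in the Gromov--Hausdorff sense, the volumes converge, and $t^{-2}g_t$ converges smoothly to $b_p$ on compact subsets of $N_p$.
\end{theorem}

\begin{proof}
The construction is local, so we work at one singular point and drop the index $p$. Let $h$ be the corrector. Then $|\nabla^kh|_b\leq Cr^{2-k}$ on all of $N$, for $k\leq2$. On the compact domain $\{r\leq2t^{-1/2}\}\subset N$ define
$$
b_t=t^2\,(b+\Lambda t^2h).
$$
Here $|t^2h|_b\leq Ct$, so $b_t$ is a metric for small $t$.

Let $q$ be a symmetric $2$-tensor with $|q|_b\leq\frac12$. The Levi-Civita connections of $b+q$ and $b$ differ by a contraction of $(b+q)^{-1}$ with $\nabla q$. Since $\Ric_b=0$, it follows that
$$
|\Ric_{b+q}-\Ric'_b(q)|_b\leq C\big(|q||\nabla^2q|+|\nabla q|^2\big).
$$
We take $q=\Lambda t^2h$, and use \eqref{eqn:corrector} and the scale invariance of the Ricci tensor. This gives $|\Ric_{b_t}-\Lambda t^2b|_b\leq Ct^4r^2$. We also have $|\Lambda b_t-\Lambda t^2b|_b\leq Ct^4r^2$. Measuring with $b_t$ multiplies norms by at most $2t^{-2}$. Hence
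\begin{equation}\label{eqn:inner}
|\Ric_{b_t}-\Lambda b_t|_{b_t}\leq Ct^2r^2\leq Ct .
\end{equation}

In the coordinates $x=ty$, the metric $b_t$ has coefficients $b_{ij}(x/t)+\Lambda t^2h_{ij}(x/t)$, and $t^2H_{ij}(x/t)=H_{ij}(x)$. Therefore, for $R_0t<|x|\leq2t^{1/2}$ and $k\leq2$,
\begin{equation}\label{eqn:matching}
|\partial^k(b_t-g')|\leq C\big(t^n|x|^{-n-k}+t^2|x|^{-k}\big).
\end{equation}
On the annulus $t^{1/2}\leq|x|\leq2t^{1/2}$ this is at most $Ct^{2-k/2}$, because $n\geq4$.

Fix a smooth function $\varrho\colon\RR\to[0,1]$ equal to $1$ near $(-\infty,1]$ and to $0$ near $[2,\infty)$. For small $t$ we have $2t^{1/2}<t^{1/3}$, so the metric $\widehat g_t$ of Proposition \ref{prop:local-model} equals $g'$ near this annulus. Thus
$$
g_t=\begin{cases}
b_t, & r\leq t^{-1/2},\\
g'+\varrho\big(t^{-1/2}|x|\big)\,(b_t-g'), & t^{1/2}\leq|x|\leq2t^{1/2},\\
\widehat g_t, & |x|\geq2t^{1/2},
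\end{cases}
$$
is a smooth metric, which we extend by $g$ to the rest of $M$. On the annulus we have $\|g_t-g'\|_{C^2}\leq Ct$. So $|\Ric_{g_t}-\Lambda g_t|\leq Ct^{1/2}$ there, by \eqref{eqn:ricci} and \eqref{eqn:model}. Together with \eqref{eqn:inner} and Proposition \ref{prop:local-model}, this proves \eqref{eqn:main}.

The same estimates show that, for $|x|>R_0t$ in a fixed coordinate ball,
\begin{equation}\label{eqn:neck}
|\partial^k(g_t-e)|\leq C\big(|x|^{2-k}+t^n|x|^{-n-k}\big),\qquad k=0,1,2.
\end{equation}
The remaining piece $\{r\leq R_0\}$ has diameter at most $Ct$ and volume at most $Ct^n$. Hence the region where the metric has been changed has diameter at most $Ct^{1/6}$ and volume at most $Ct^{n/6}$. This gives the convergence of the metric spaces and of the volumes. Finally, on any compact subset of $N$ we have $t^{-2}g_t=b+\Lambda t^2h$ for small $t$.
\end{proof}

Combining the theorem with Propositions \ref{prop:instanton} and \ref{prop:crepant}, we get the following.

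\begin{corollary}\label{cor:einstein}
Let $(X,g)$ be a compact connected orbifold with $\Ric_g=\Lambda g$, all of whose singularities are isolated and admissible. Then $(X,g)$ is the Gromov--Hausdorff limit of smooth metrics $g_t$ on a fixed closed manifold of the same dimension, with convergence of the volumes, such that
$$
\|\Ric_{g_t}-\Lambda g_t\|_{L^\infty}\leq C/|\log t| .
$$
In dimension four, one can glue in at each singular point any gravitational instanton of rank at most two with the given group.
\end{corollary}

Consider now the round sphere $S^4\subset\RR\times\RR^4$ and the involution $(x_0,x)\mapsto(x_0,-x)$. The quotient $S^4/\ZZ_2$ has two singular points of type $\RR^4/\ZZ_2$.

\begin{corollary}\label{cor:football}
The orbifold $S^4/\ZZ_2$ can be desingularized by two Eguchi--Hanson spaces, with any orientations, so that the resulting metrics $g_i$ satisfy
$$
3g_i\leq\Ric_{g_i}\leq(3+\varepsilon_i)\,g_i,\qquad\varepsilon_i\to0 .
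$$
Their diameters are bounded and their volumes are bounded away from zero. Nevertheless, there is $\delta>0$ such that, for large $i$, they are at Gromov--Hausdorff distance at least $\delta$ from every closed Einstein $4$-manifold with Einstein constant $3$.
\end{corollary}

\begin{proof}
The Eguchi--Hanson space has rank one, and $\ZZ_2$ is central in $\mathrm O(4)$. So Theorem \ref{th:resolution} applies with any choice of normal coordinates. If $|\Ric_{g_t}-3g_t|\leq\eta$, then the metric $(1-\eta/3)g_t$ has Ricci curvature between $3$ and $3(3+\eta)/(3-\eta)$. This gives the metrics $g_i$. If no $\delta$ as in the statement existed, then $S^4/\ZZ_2$ would be a Gromov--Hausdorff limit of smooth Einstein $4$-manifolds. This is excluded by the main theorem of \cite{Oz2}, recalled in the introduction.
\end{proof}

\begin{remark}\label{rem:local}
The compactness of $X$ plays no role in the construction. For instance, starting from the hyperbolic orbifold $H^4/\ZZ_2$ we obtain complete metrics on $T^*S^2$ which are hyperbolic outside a compact set and have Ricci curvature arbitrarily close to $-3$.
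\end{remark}

\section{Instantons that cannot bubble off}\label{sec:bubbles}

In this section $n=4$. We show that the condition on the rank in Corollary \ref{cor:einstein} is forced by the problem.

\begin{definition}\label{def:bubble}
A gravitational instanton $(N,b)$ with group $\Gamma$ is a {\em simple $\Lambda$-bubble} if there are orientable Riemannian $4$-manifolds $(M_i,g_i)$, relatively compact balls $B_i=B(p_i,r_0)\subset M_i$ of a fixed radius, and scales $t_i\to0$, such that:
\begin{enumerate}
\item $\varepsilon_i=\sup_{B_i}|\Ric_{g_i}-\Lambda g_i|$ tends to $0$, and $\int_{B_i}|\Rm_{g_i}|^2$ is bounded;
\item $(M_i,t_i^{-2}g_i,p_i)$ converges to $(N,b)$ in the pointed $C^1$ sense;
\item whenever $s_i\to0$ and $s_i/t_i\to\infty$, the spaces $(M_i,s_i^{-2}g_i,p_i)$ converge to the flat cone $(\RR^4/\Gamma,0)$ in the pointed Gromov--Hausdorff sense, and in $C^1$ away from the vertex.
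\end{enumerate}
\end{definition}

Condition (3) says that there is no further bubble between $N$ and the limit orbifold. The integral bound in (1) is automatic for almost Einstein metrics of bounded volume on a fixed closed manifold, by the Gauss--Bonnet formula.

\begin{theorem}\label{th:bubbles}
Let $\Lambda\neq0$. A gravitational instanton $N$ is a simple $\Lambda$-bubble if and only if $\rk N\leq2$.
\end{theorem}

The proof needs two lemmas. The first is a compactness statement for the self-dual Weyl tensor $W^+$, seen as a symmetric trace-free endomorphism of $\Lambda^+$. If metrics $\gamma_i$ converge in $C^1$ to a metric $b$, we identify their bundles $\Lambda^+$ by means of the positive $b$-symmetric endomorphisms that carry $\gamma_i$ to $b$. These converge to the identity in $C^1$, and the Levi-Civita connections converge in $C^0$.

\begin{lemma}\label{lem:weyl}
Let $(Y,b)$ be an oriented Ricci-flat $4$-manifold with $W^+=0$, not necessarily complete. Let $\gamma_i$ be smooth metrics on an exhaustion of $Y$ that converge to $b$ in $C^1_{\rm loc}$. Suppose that, for some constants $\lambda_i\in\RR$ and $\eta_i>0$,
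$$
\eta_i^{-1}(\Ric_{\gamma_i}-\lambda_i\gamma_i)\to0\ \text{ in }C^0_{\rm loc},\qquad w_i=\eta_i^{-1}W^+_{\gamma_i}\ \text{ is bounded in }L^2_{\rm loc}.
$$
Then a subsequence of $w_i$ converges strongly in $L^2_{\rm loc}$. The components of the limit in any local parallel frame of $\Lambda^+$ are harmonic functions.
\end{lemma}

\begin{proof}
Let $D_i$ and $D$ be the divergence operators of $\gamma_i$ and $b$, which send symmetric trace-free endomorphisms of $\Lambda^+$ to $\Lambda^+$-valued $1$-forms. The symbol of $D$ is injective, since a non-zero self-dual form is non-degenerate.

By the second Bianchi identity, $D_iW^+_{\gamma_i}$ is a universal linear expression in the covariant derivative of $\Ric_{\gamma_i}$, and hence in that of $\Ric_{\gamma_i}-\lambda_i\gamma_i$. So $D_iw_i\to0$ in $H^{-1}_{\rm loc}$. Locally, $D_i-D=P_i\,\partial+Q_i$ with $P_i\to0$ in $C^1$ and $Q_i\to0$ in $C^0$. Therefore
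$$
(D_i-D)w_i=\partial(P_iw_i)+(Q_i-\partial P_i)w_i\to0\quad\text{in }H^{-1}_{\rm loc},
$$
and so $Dw_i\to0$ in $H^{-1}_{\rm loc}$.

Pass to a subsequence that converges weakly in $L^2_{\rm loc}$ to some $w$. Then $Dw=0$, and $w_i\to w$ strongly in $H^{-1}_{\rm loc}$. We apply the elliptic estimate
$$
\|v\|_{L^2}\leq C\big(\|Dv\|_{H^{-1}}+\|v\|_{H^{-1}}\big)
$$
to $v=\theta(w_i-w)$, where $\theta$ is any cut-off function. It shows that $w_i\to w$ strongly in $L^2_{\rm loc}$. By ellipticity $w$ is smooth.

The bundle $\Lambda^+$ of $b$ is flat. If $\omega_1,\omega_2,\omega_3$ is a local parallel orthogonal frame, then $Dw=0$ says that each self-dual form $w(\omega_a)$ is coclosed, and hence harmonic. Since $W^+$ and the scalar curvature vanish, the Hodge Laplacian on $\Lambda^+$ is $\nabla^*\nabla$. So the components of $w$ are harmonic.
\end{proof}

The second lemma says that the curvature of a nearly trivial connection has no periods on spheres, to leading order.

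\begin{lemma}\label{lem:periods}
Let $a_i$ be smooth $\mathfrak{so}(3)$-valued $1$-forms on an exhaustion of a manifold $Y$, converging to $0$ in $C^0_{\rm loc}$. Let $F_i$ be the curvature of $d+a_i$. Suppose that $\eta_i^{-1}F_i$ converges in $L^2_{\rm loc}$ to a smooth closed form $F$, for some $\eta_i>0$. Then $F$ has zero integral over every $2$-sphere mapped to $Y$.
\end{lemma}

\begin{proof}
Represent the sphere by a smooth map $\sigma\colon[0,1]^2\to Y$ which is constant on the boundary. Choose vector fields $V_1,\dots,V_k$ that span $TY$ along its image. For $z$ in a small ball of $\RR^k$, put $\sigma_z=\exp_\sigma(\sum z_jV_j)$, using any metric on $Y$. At each point of the square, $z\mapsto\sigma_z$ is a submersion. By Fubini's theorem,
$$
\int dz\int_{[0,1]^2}\big|\sigma_z^*(\eta_i^{-1}F_i-F)\big|\leq C\,\|\eta_i^{-1}F_i-F\|_{L^1(K)}\to0
$$
for some compact set $K$. So, after replacing $\sigma$ by a suitable $\sigma_z$ and passing to a subsequence, we may assume that $\eta_i^{-1}\sigma^*F_i\to\sigma^*F$ in $L^1$. This does not change the integral of $F$, which is closed.

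Let $(s,\tau)$ be the coordinates on the square, and pull the connections back by $\sigma$. Let $U_i(s,\tau)\in\mathrm{SO}(3)$ be the parallel transport from $(s,0)$ to $(s,\tau)$ along the vertical segment. Then $U_i\to1$ uniformly. The standard formula for the variation of holonomy is
$$
\partial_sU_i(s,1)=U_i(s,1)\int_0^1U_i^{-1}\,F_i(\partial_\tau,\partial_s)\,U_i\,d\tau .
$$
The loops $s=0$ and $s=1$ are constant, so $U_i(0,1)=U_i(1,1)=1$. Integrating in $s$, we obtain
$$
\Big|\int\sigma^*F_i\Big|\leq C\sup|U_i-1|\int|\sigma^*F_i| .
$$
Dividing by $\eta_i$ and letting $i\to\infty$ gives $\int\sigma^*F=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bubbles}]
Suppose that $\rk N\leq2$. Take a ball in the space of constant curvature $\Lambda/3$, divide it by $\Gamma$, and glue in $N$ by Proposition \ref{prop:instanton} and Theorem \ref{th:resolution} (see Remark \ref{rem:local}). Condition (2) and the first half of (1) are part of that theorem, and (3) follows from \eqref{eqn:neck}. By \eqref{eqn:neck} we also have $|\Rm|\leq C(1+t^4|x|^{-6})$ for $|x|>R_0t$. On the remaining piece, whose volume is at most $Ct^4$, we have $|\Rm|\leq Ct^{-2}$. So the $L^2$ norm of the curvature is bounded, and $N$ is a simple $\Lambda$-bubble.

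Conversely, suppose that $N$ is a simple $\Lambda$-bubble. Orient $M_i$ so that the convergence in (2) preserves the orientation. We pass to subsequences freely. For $t_i\leq s\leq r_0$ put
$$
f_i(s)=\Big(s^{-4}\int_{B(p_i,s)}|W^+_{g_i}|^2\Big)^{1/2},\qquad
m_i=\max\Big\{|\Lambda|,\ \max_{t_i\leq s\leq r_0}\big(t_i/s\big)^{1/2}f_i(s)\Big\}.
$$
Given scales $s_i\geq t_i$, we set
$$
\gamma_i=s_i^{-2}g_i,\qquad \lambda_i=s_i^2\Lambda,\qquad \eta_i=s_i^2\,(s_i/t_i)^{1/2}\,m_i,\qquad w_i=\eta_i^{-1}W^+_{\gamma_i}.
$$
Since $m_i\geq|\Lambda|>0$, we have
\begin{equation}\label{eqn:small}
\eta_i^{-1}|\Ric_{\gamma_i}-\lambda_i\gamma_i|_{\gamma_i}\leq\varepsilon_i/|\Lambda|\to0 .
\end{equation}
By the definition of $m_i$,
\begin{equation}\label{eqn:growth}
\int_{B_{\gamma_i}(p_i,R)}|w_i|^2=\frac{R^4f_i(s_iR)^2}{m_i^2\,s_i/t_i}\leq R^5\qquad\text{if } t_i\leq s_iR\leq r_0 ,
\end{equation}
with equality when the maximum defining $m_i$ is attained at $s=s_iR$.

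\smallskip
{\em Step 1: either $m_i=|\Lambda|$, or the maximum is attained at scales comparable to $t_i$.} Assume that $m_i>|\Lambda|$ for all $i$, and let the maximum be attained at $s_i$. If $s_i$ were bounded away from zero, the integral bound in (1) would give $m_i\leq Ct_i^{1/2}\to0$, which is impossible. So $s_i\to0$.

Suppose that $s_i/t_i\to\infty$. By (3), \eqref{eqn:small} and \eqref{eqn:growth}, Lemma \ref{lem:weyl} applies on $Y=(\RR^4\setminus\{0\})/\Gamma$. The lift of the limit $w$ to $\RR^4\setminus\{0\}$ has harmonic components, and $\int_{|x|<R}|w|^2\leq CR^5$ for every $R>0$. The mean value inequality gives $|w(x)|\leq C|x|^{1/2}$. Hence $w$ extends harmonically over the origin, it is constant by Liouville's theorem, and the constant is zero. On the other hand, \eqref{eqn:growth} is an equality for $R=1$. So the integral of $|w_i|^2$ over the annulus of radii $\frac12$ and $1$ is at least $1-2^{-5}$. This contradicts the strong convergence. Therefore $s_i/t_i$ is bounded.

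\smallskip
{\em Step 2: the limit on $N$.} From now on we use the scales $s_i=t_i$, so that $\eta_i=t_i^2m_i$. By (2) and Lemma \ref{lem:weyl}, $w_i$ converges strongly in $L^2_{\rm loc}(N)$ to some $w$. Lift $w$ to the hyperk\"ahler cover $\widetilde N$. Its components in the frame $\omega_1,\omega_2,\omega_3$ are harmonic functions. By \eqref{eqn:growth} and the mean value inequality, they are bounded by $Cr^{1/2}$. On a complete manifold with $\Ric\geq0$, a harmonic function of sublinear growth is constant \cite{CY}. So $w$ is a constant trace-free matrix. Put
$$
c=\lim\frac{\Lambda}{3m_i},\qquad S=w+c\,\Id .
$$
We claim that $S\neq0$. If $m_i=|\Lambda|$ along the subsequence, then $\tr S=3c\neq0$. Otherwise, by Step 1, \eqref{eqn:growth} is an equality for a bounded sequence of radii $R_i\geq1$. Then $w\neq0$ by the strong convergence, and again $S\neq0$.

\smallskip
{\em Step 3: the periods.} Lift the metrics $\gamma_i$ to $\widetilde N$. In the trivialization given by the $\omega_a$, the Levi-Civita connection of $\gamma_i$ on $\Lambda^+$ is $d+a_i$, with $a_i\to0$ in $C^0_{\rm loc}$. Identify $\mathfrak{so}(\Lambda^+)$ with $\Lambda^+$. Up to a universal non-zero factor, the curvature $F_i$ of this connection is the restriction to $\Lambda^+$ of the curvature operator of $\gamma_i$. This restriction is
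$$
W^+_{\gamma_i}+\tfrac1{12}\,\mathrm{scal}_{\gamma_i}\,\Id+T_i,
$$
where $T_i\colon\Lambda^+\to\Lambda^-$ is the trace-free Ricci tensor \cite{Besse}. By \eqref{eqn:small}, $\eta_i^{-1}T_i\to0$ and $\eta_i^{-1}\mathrm{scal}_{\gamma_i}/12\to c$. Hence $\eta_i^{-1}F_i$ converges in $L^2_{\rm loc}$ to a form whose three components are, up to that factor, the closed forms
$$
S(\omega_a)=S_{a1}\,\omega_1+S_{a2}\,\omega_2+S_{a3}\,\omega_3,\qquad a=1,2,3 .
$$
By Lemma \ref{lem:periods}, they have zero integral over every sphere. As $\widetilde N$ is simply connected, spheres generate $H_2(\widetilde N,\ZZ)$. So the forms $S(\omega_a)$ are exact. Since $S\neq0$, this is a non-trivial linear relation between $[\omega_1],[\omega_2],[\omega_3]$, and $\rk N\leq2$.
\end{proof}

\begin{remark}
The obstruction is due to the pinching, and not just to the bound on the Ricci tensor. Indeed, one can carry out the construction of Sections \ref{sec:local-model} and \ref{sec:resolution} on $S^4/\Gamma$ with $g'=e$ and $b_t=t^2b$. For any gravitational instanton with group $\Gamma$, this gives metrics with $-\varepsilon\leq\Ric\leq3+\varepsilon$, where $\varepsilon\to0$ as $t\to0$. We do not know whether an instanton of rank three can appear in an almost Einstein sequence with $\Lambda\neq0$ when condition (3) is dropped, that is, at the bottom of a tree of several bubbles.
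\end{remark}

\end{document}
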